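\documentclass[aps,prd,onecolumn,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\Box$\medskip}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scri}{\mathcal{I}^+}

\begin{document}
\title{Cosmic no hair and the runaway of the dilaton in
Einstein-Maxwell-dilaton system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The final state of gravitational collapse is determined in the spherically
symmetric Einstein-Maxwell-dilaton~(EMD) system with a massless dilaton and a
positive cosmological constant. This system has no static charged black hole,
and Maeda, Torii, and Narita argued that it must either develop a singularity
outside or on the horizon or fail to have a future null infinity $\scri$.
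We prove that neither happens. The initial data need only contain a trapped
surface and satisfy a sub-Nariai mass condition, and no smallness is assumed.
Firstly, we show that the solution is smooth between and on a black hole
horizon and a cosmological horizon, both future complete. Next we show that the
metric converges to a Schwarzschild-de Sitter metric at the sharp rate $1/t$,
while the dilaton grows as $(2a)^{-1}\ln t$, where $a$ is the coupling constant.
The leading coefficients are found explicitly. Finally, we construct a spacelike
$\scri$ at which the curvature tends to that of de Sitter spacetime. Thus the
geometry obeys the cosmic no hair conjecture although the dilaton has no limit.
\end{abstract}
\maketitle

\section{Introduction}

The observed acceleration of our universe~\cite{lambda} is most simply explained
by a positive cosmological constant $\Lambda$. According to the cosmic no hair
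conjecture of Gibbons and Hawking~\cite{GH}, such a universe forgets its initial
state even if part of it collapses. The neighborhood of the black hole should
become stationary, and the rest should expand toward a de Sitter-like future
null infinity $\scri$.

Much is now known about this picture in general relativity. Slowly rotating
Kerr-de Sitter and Kerr-Newman-de Sitter black holes are nonlinearly
stable~\cite{HV}, and so is the expanding region of Kerr-de Sitter
spacetime~\cite{FS}. For large spherically symmetric data, Dafermos and
Rendall~\cite{DRen} classified the possible boundaries of spacetime in the case
of collisionless matter. Costa, Nat\'ario, and Oliveira~\cite{CNO} proved cosmic
no hair beyond the cosmological horizon for a minimally coupled scalar field,
assuming that this horizon approaches a Reissner-Nordstr\"om-de Sitter one.
The convergence theorems among these either start near a stationary solution or
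assume that one is approached.

Neither starting point is available in the Einstein-Maxwell-dilaton~(EMD) system
of low energy string theory~\cite{GM}. Poletti, Twamley, and
Wiltshire~\cite{PTW} showed that, for a massless dilaton, no static spherically
symmetric charged solution has both a black hole event horizon~(BEH) and a
cosmological event horizon~(CEH). Maeda, Torii, and Narita~\cite{MTN1,MTN2} then
studied the dynamics under assumptions on the late-time behavior of the
horizons. They concluded that, if $\scri$ exists, the field equations break down
outside or on the BEH, so that either cosmic censorship or cosmic no hair fails.
As far as we know, the actual final state has remained undetermined.

In this paper we determine it for data of arbitrary size, with no assumption on
the future of the solution. The answer reverses the conclusion of
Refs.~\cite{MTN1,MTN2}. The dilaton runs away to infinity logarithmically, the
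stress tensor of the Maxwell field decays as a result, and the metric approaches
Schwarzschild-de Sitter~(SdS) spacetime. The closest precedent for the rate of
this drift is the slow-roll expansion on an SdS background by Chadburn and
Gregory and by Gregory, Kastor, and Traschen~\cite{CG}, in which the friction on
a scalar field is set by the sum of the two horizon areas. Our proof uses the
Bondi coordinates of Christodoulou~\cite{Chr}, the method of extension criteria
of Refs.~\cite{DRen,Daf}, and the red-shift effect as exploited by Dafermos and
Rodnianski~\cite{DRod}. Its main new ingredient is a nonlinear energy inequality
that holds before any bound on the dilaton at the BEH is known.

The plan is as follows. Section~II contains the field equations and the initial
value problem. In Sec.~III we state the theorem and construct the two horizons.
The final state between them is obtained in Sec.~IV, and $\scri$ is constructed
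in Sec.~V. In Sec.~VI we locate the step at which the argument of
Ref.~\cite{MTN2} fails and list what remains open.

\section{Basic equations and initial data}

\subsection{Double null coordinates}

We take the action
\begin{equation}
S=\int d^4x\sqrt{-g}\,[-R+2(\nabla\phi)^2+e^{-2a\phi}F^2+2\Lambda],
\qquad \Lambda>0,\quad a>0,
\end{equation}
and a magnetic field $F=Q\sin\theta\,d\theta\wedge d\varphi$ with $Q\neq0$.
Negative $a$ and electric charge are covered by $\phi\to-\phi$ and by
duality~\cite{GM}. We write
\begin{equation}
ds^2=-\Omega^2dUdV+r^2d\sigma^2,\qquad
W=Q^2e^{-2a\phi},\qquad P=1-\Lambda r^2-\frac{W}{r^2},
\end{equation}
where $d\sigma^2$ is the metric of the unit sphere. The dynamical equations are
\begin{align}
(rr_{,U})_{,V}&=-\tfrac14\Omega^2P,\label{er}\\
r\phi_{,UV}+r_{,U}\phi_{,V}+r_{,V}\phi_{,U}&=\frac{a\Omega^2W}{4r^3},\label{ephi}\\
(\ln\Omega^2)_{,UV}&=-2\phi_{,U}\phi_{,V}+\frac{2r_{,U}r_{,V}}{r^2}
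+\frac{\Omega^2}{2r^2}-\frac{\Omega^2W}{r^4},\label{eom}
\end{align}
and the constraints are
\begin{equation}
(\Omega^{-2}r_{,U})_{,U}=-r\Omega^{-2}\phi_{,U}^2,\qquad
(\Omega^{-2}r_{,V})_{,V}=-r\Omega^{-2}\phi_{,V}^2.\label{ray}
\end{equation}
The lines $U={\rm const.}$ and $V={\rm const.}$ are called outgoing and ingoing
rays. By Eq.~(\ref{ray}), once the derivative of $r$ along a ray is negative (or
non-positive), it stays so. The quasi-local mass $m$ is defined by
\begin{equation}
A\equiv-4\Omega^{-2}r_{,U}r_{,V}=1-\frac{2m}{r}-\frac{\Lambda}{3}r^2 .
\end{equation}
It satisfies
\begin{equation}
m_{,U}=\frac{W}{2r^2}r_{,U}-2r^2\Omega^{-2}r_{,V}\phi_{,U}^2\label{emass}
\end{equation}
and the same equation with $U$ and $V$ exchanged.

\subsection{Bondi coordinates}

Where $r_{,V}>0$ we may label the outgoing rays by an increasing function $t(U)$,
and we then put $\epsilon=1$ and $Ndt=\Omega^2dU/(2r_{,V})$. Where $r_{,U}<0$ we
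may label the ingoing rays by $t(V)$, and we then put $\epsilon=-1$ and
$Ndt=-\Omega^2dV/(2r_{,U})$. In both cases $N>0$ and
\begin{equation}
ds^2=-AN^2dt^2-2\epsilon N\,dt\,dr+r^2d\sigma^2.\label{bondi}
\end{equation}
The rays of the other family are the integral curves of
$L=\partial_t-\frac{\epsilon}{2}AN\partial_r$. A prime denotes $\partial_r$ at
fixed $t$, and we define
\begin{equation}
X=r\phi',\qquad Z=rL\phi,\qquad k=(P-A)/r .
\end{equation}
Equations (\ref{er}), (\ref{ephi}), (\ref{ray}), and (\ref{emass}) become
\begin{gather}
N'=\frac{NX^2}{r},\qquad (rAN)'=NP,\qquad
m'=\frac{AX^2}{2}+\frac{W}{2r^2},\label{rad}\\
Z'=\frac{\epsilon N}{2}\Big(\frac{AX}{r}+\frac{aW}{r^3}\Big),\label{eZ}\\
LX=\frac{\epsilon N}{2}\Big(kX+\frac{aW}{r^3}\Big)-\frac{Z}{r},\label{eX}\\
Lm=\frac{W}{2r^2}Lr-\frac{\epsilon Z^2}{N},\qquad
LA=-\frac{\epsilon}{2}NkA+\frac{2\epsilon Z^2}{rN}.\label{eL}
\end{gather}
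Since $(AN)'=Nk$, Eqs.~(\ref{eZ}) and (\ref{eX}) give the two identities
\begin{gather}
\partial_t\Big(\frac{X^2}{r}\Big)-\frac{\epsilon}{2}\Big(\frac{ANX^2}{r}\Big)'
=\epsilon N\Big(\frac{PX^2}{2r^2}+\frac{aWX}{r^4}\Big)-\frac{2XZ}{r^2},
\label{energy}\\
\partial_t(\epsilon rX)+\big(\epsilon rZ-\tfrac12ANrX\big)'=\frac{aNW}{r^2}.
\label{flux}
\end{gather}

\subsection{Initial data}

As in Ref.~\cite{MTN2}, we start after the charged matter has fallen into the
black hole. Smooth data $(r,\Omega,\phi)$ with $r,\Omega>0$, obeying
Eq.~(\ref{ray}), are given on an ingoing null hypersurface
$\cN=\{0\le U\le U_0,\,V=0\}$ and an outgoing one
$\cN'=\{U=0,\,0\le V\le V_0\}$. Their development $\cD$ is the union of all
rectangles $[0,U]\times[0,V]$ on which a smooth solution exists. We use the
standard local theory of such characteristic problems: the solution is unique,
the constraints propagate, and $\cD$ is a relatively open subset of
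$[0,U_0]\times[0,V_0]$ containing $\cN\cup\cN'$.

\section{Global dynamics of the massless dilaton field}

In this section we state the theorem and, as the first step of its proof, show
that two regular horizons exist. The letters $c$ and $C$ denote positive
constants which may depend on the solution and may change from line to line.

\subsection{Assumptions and Theorem}

Let $\ell=\sqrt{3/\Lambda}$ and $r_0=r(0,0)$. Our assumptions concern the initial
data only.
\begin{itemize}
\item[(A1)] At $(0,0)$ we have $r_{,U}<0<r_{,V}$ and
$\Lambda^{-1/2}\le r_0<\ell$.
\item[(A2)] $\cN$ ends on a trapped surface, that is, $r_{,V}(U_0,0)<0$.
\item[(A3)] $r_{,V}>0$ on $\cN'$, and $r(0,V_0)>\ell$.
\end{itemize}
For $r_0=\Lambda^{-1/2}$, (A1) says that the mass of this sphere is below the
Nariai value $1/(3\sqrt\Lambda)$. (A2) says that collapse has occurred, and (A3)
that the data extend far enough out.

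On $\cN'$ the dilaton may be any smooth function of $r$. A simple choice on $\cN$
is $\phi={\rm const.}$, for which $A=1-2M_0/r+W/r^2-\Lambda r^2/3$ with a
constant $M_0$. Then (A1) and (A2) can be met whenever this function is positive
at $\Lambda^{-1/2}$ and negative at some smaller radius.

For $0<M<1/(3\sqrt\Lambda)$, let $r_-<r_+$ be the positive roots of
$A_M(r)=1-2M/r-\Lambda r^2/3$, and put
\begin{equation}
\kappa_\pm=\frac{|1-\Lambda r_\pm^2|}{2r_\pm},\qquad
\tau=\frac{r_-r_+(r_-^2+r_+^2)}{2a^2(r_+-r_-)}.
\end{equation}

\begin{theorem}\label{thm}
Assume (A1)--(A3). Then there are $U_B\in(0,U_0)$, $V_C\in(0,V_0)$, and
$M\in(0,1/(3\sqrt\Lambda))$ with the following properties.

(i) The solution is smooth on the outer region
$\cO=[0,U_B]\times[0,V_C]\setminus\{(U_B,V_C)\}$. The BEH $U=U_B$ and the CEH
$V=V_C$ are future complete.

(ii) Outside a compact set, $\cO$ is foliated by slices $\Sigma_t$,
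$T\le t<\infty$. Each consists of an ingoing segment ending on the BEH and an
outgoing segment ending on the CEH, which start from a common sphere of fixed
radius $\rho\in(r_-,r_+)$. In the coordinates (\ref{bondi}), uniformly on
$\Sigma_t$,
\begin{gather}
N=1+O(t^{-2}),\qquad m=M+O(t^{-1}),\qquad |X|+|Z|=O(t^{-1}),\label{res1}\\
\phi=\frac{1}{2a}\ln\frac{Q^2t}{\tau}+O\Big(\frac{\ln t}{t}\Big).\label{res2}
\end{gather}

(iii) The radii of the BEH and the CEH on $\Sigma_t$ are
\begin{equation}
r_B=r_--\frac{r_-}{4a^2\kappa_-t}+O\Big(\frac{\ln t}{t^2}\Big),\qquad
r_C=r_+-\frac{r_+}{4a^2\kappa_+t}+O\Big(\frac{\ln t}{t^2}\Big).\label{res3}
\end{equation}

(iv) For large $t$ the outgoing rays continue across the CEH to $r=\infty$ and
are future complete. The metric $r^{-2}ds^2$ extends continuously and
non-degenerately to $\scri=\{r=\infty\}$, which is spacelike. In an orthonormal
frame adapted to the surfaces of constant $r$, the Riemann tensor on these rays
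differs from that of de Sitter spacetime by $O(1/r)$.
\end{theorem}

By Eq.~(\ref{res1}), the metric tends to the SdS metric of mass $M$, and $t$
becomes its Killing time. By Eq.~(\ref{res3}), the rate $1/t$ cannot be improved.
Note also that $W\simeq\tau/t$ depends on the data only through $M$.

\subsection{Existence of the two horizons}

By (A1) and Eq.~(\ref{ray}), $r_{,U}<0$ on $\cN$. We put $r_{\min}=r(U_0,0)$.
The following observation will be used repeatedly.

\medskip\noindent
$(*)$ {\em If $r_{,U}\ge0$ at $(U',V')\in\cD$, then $r_{,V}>0$ on
$\cD\cap\{U\le U'\}$. On the part $V\ge V'$ of this set, $r_{,U}\ge0$ and
$r\ge r(0,V')>r_0$.}
\medskip

Indeed, $V'>0$, and $r_{,U}\ge0$ on $[0,U']\times\{V'\}$ by Eq.~(\ref{ray}).
Thus $r>r_0$ and $P<0$ on this segment, and Eq.~(\ref{er}) and (A3) give
$r_{,V}>0$ on it. By Eq.~(\ref{ray}), $r_{,V}>0$ also for smaller $V$. For larger
$V$, $rr_{,U}$ increases with $V$ as long as $r_{,V}>0$, while $r_{,U}\ge0$
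implies $r_{,V}>0$ as just shown. Both signs therefore persist.

The next lemma is the EMD version of a criterion of Ref.~\cite{DRen}.

\begin{lemma}\label{ext}
Let $r$ lie between two positive constants on
$\mathcal{R}=[0,U_1)\times[0,V_1)\subset\cD$. Then $(U_1,V_1)\in\cD$ if either
(a) $\iint_\mathcal{R}\Omega^2dUdV<\infty$, or
(b) $r_{,U}\ge0$ on $[0,U_1)\times\{V'\}$ for some $V'<V_1$.
\end{lemma}

\begin{proof}
(a) Integration of Eq.~(\ref{er}) over $\mathcal{R}$ shows that $\Omega^2W$ is
integrable. The same equation then shows that $\alpha(U)=\sup_V|r_{,U}|/r$ and
$\beta(V)=\sup_U|r_{,V}|/r$ are integrable. Put
\[
G(U,V)=\int_0^U|r\phi_{,U}|(u,V)\,du+\int_0^V|r\phi_{,V}|(U,v)\,dv .
\]
By Eq.~(\ref{ephi}), $|r\phi_{,U}|\le s_1(U)+\alpha G$ and
$|r\phi_{,V}|\le s_2(V)+\beta G$ with integrable $s_1,s_2$. Hence
\[
G(U,V)\le C+\int_0^U\alpha(u)G(u,V)\,du+\int_0^V\beta(v)G(U,v)\,dv .
\]
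On any compact subrectangle, the supremum of
$G\exp(-4\int_0^U\alpha-4\int_0^V\beta)$ is at most $C$ plus half of itself. So
$G$ and $\phi$ are bounded, and $\sup_V|\phi_{,U}|$ and $\sup_U|\phi_{,V}|$ are
integrable. The right side of Eq.~(\ref{eom}) is then integrable, and
$\ln\Omega^2$ is bounded. Equations (\ref{er}), (\ref{ephi}), and (\ref{eom}) now
bound the first derivatives of $r$, $\phi$, and $\Omega$ in turn. Higher
derivatives obey linear transport equations with bounded coefficients. The
solution thus extends smoothly to the closure of $\mathcal{R}$.

(b) By $(*)$, $r_{,V}>0$ on $\mathcal{R}$, and $P\le-c$ for $V\ge V'$.
Integration of Eq.~(\ref{er}) bounds $\iint\Omega^2$ over this part. The same
equation gives $(\ln rr_{,V})_{,U}\ge c\,\Omega^2/r_{,V}$ there. For each
$U<U_1$ the mean value theorem provides $V''\in(V',V_1)$ with
$r_{,V}(U,V'')\le C$, so that $\int_0^U\Omega^2/r_{,V}\,du\le C$ on the ray
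$V''$, with $C$ independent of $U$. By Eq.~(\ref{ray}), $\Omega^2/r_{,V}$ is
non-decreasing in $V$. Hence the integral of $\Omega^2$ over
$[0,U]\times[0,V']$ is at most $C\sup r$, and (a) applies.
\end{proof}

Together with $(*)$, part (b) has the following consequence.

\medskip\noindent
$(**)$ {\em Let $r_{,U}\ge0$ on $[0,U')\times\{V'\}\subset\cD$. If a ray leaves
$\cD$ at a point with $U\le U'$ and $V>V'$, then $r\to\infty$ along it.}

\begin{lemma}\label{hor}
There are $U_B\in(0,U_0)$ and $V_C\in(0,V_0)$ such that $\cO\subset\cD$ and
$\iint_\cO\Omega^2dUdV=\infty$. On $\cO$ we have $r_{\min}\le r\le\ell$ and
$m\ge0$, and $r_{,V}>0$ for $U<U_B$. Moreover, $r_{,U}\ge0$ on the CEH and
$r_{,U}<0$ on the BEH. Every ingoing ray with $V>V_C$ enters the region
$\cF=\cD\cap\{r>\ell\}$ and stays in it, and $\cF\subset\{U<U_B\}$.
\end{lemma}

\begin{proof}
We begin with the sign of $m$. Suppose $r_{,V}(U,0)>0$. By (A2), $r_{,V}$ has a
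first zero on $\cN$ after $U$. There $2m=r-\Lambda r^3/3$ with
$r_{\min}\le r\le r_0$, and $m_{,U}\le0$ in between by Eq.~(\ref{emass}). Thus
\begin{equation}
m(U,0)\ge m_0>0,\label{m0}
\end{equation}
with $m_0$ independent of $U$. Along the outgoing ray, Eq.~(\ref{rad}) gives
$m'\ge-mX^2/r$ while $r_{,V}>0$ and $r\le\ell$, so $m$ stays positive.

An outgoing ray that enters $\cF$ has $r_{,V}>0$ up to and including its first
point with $r=\ell$. At that point $A=-2m/\ell<0$, so $r_{,U}>0$. By $(*)$, both
$r_{,U}\ge0$ and $r_{,V}>0$ hold on $\cF$, and hence $\cF$ contains its own
future in $\cD$. It also contains $(0,V_0)$. Define
\[
U_B=\sup_\cF U,\qquad V_C=\inf_\cF V .
\]
Since $\cF$ is open, $U_B>0$ and $V_C<V_0$. By (A2) we have $U_B<U_0$, and
$V_C>0$ because $r<\ell$ near $\cN$. Neither bound is attained on $\cF$.

Apply $(**)$ with $(U',V')\in\cF$. An ingoing ray $V>V'$ either reaches $U=U'$ or
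has $r\to\infty$, and so it enters $\cF$. This holds for every $V>V_C$, and
Eq.~(\ref{ray}) then gives $r_{,U}\ge0$ on $\cD\cap\{V>V_C\}$. Each point of
$[0,U_B)\times[0,V_C]$ is in the past of $\cF$ and therefore in $\cD$. By
continuity $r_{,U}\ge0$ on the CEH. On this rectangle we thus have $r_{,V}>0$ by
$(*)$, $r_{\min}\le r\le\ell$, and $m>0$.

If $(U_B,V_C)$ were in $\cD$, an ingoing ray with $V$ slightly above $V_C$ would
enter $\cF$ and stay in it up to $U=U_B$, which is impossible. Lemma~\ref{ext}(a)
now shows that $\iint\Omega^2=\infty$ on the rectangle, and Lemma~\ref{ext}(b)
shows that each ray $V<V_C$ has $r_{,U}<0$ at some $U<U_B$. Let $V_1<V_C$. By
compactness and Eq.~(\ref{ray}), there is $U'<U_B$ such that
$\Omega^2\le-Cr_{,U}$ on $[U',U_B)\times[0,V_1]$. This set has finite
$\iint\Omega^2$, so $(U_B,V_1)\in\cD$, and $r_{,U}<0$ there.
\end{proof}

\section{Proof of the theorem}

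Here we prove parts (i)--(iii) in four steps. Subscripts $B$ and $C$ denote
values on the horizons, and a dot denotes $d/dt$. All estimates are meant for
sufficiently large $t$.

\subsection{Neighborhood of the CEH}

Label the outgoing rays so that $N=1$ on the CEH. By Eq.~(\ref{rad}), $N\le1$ on
$\cO\cap\{U<U_B\}$. Since $\iint\Omega^2dUdV=2\iint N\,dt\,dr$ diverges,
$t\to\infty$ as $U\to U_B$. The function $b=\dot r_C=-A_C/2$ is non-negative and
integrable. We define
\[
r_+=\lim_{t\to\infty}r_C\in(r_0,\ell],\qquad 2M=r_+-\Lambda r_+^3/3,
\]
and fix a radius $r_1\in(r_0,r_+)$.

\begin{lemma}\label{ceh}
We have $0<M<1/(3\sqrt\Lambda)$. The function $W_C$ is bounded, $Z_C$ is square
integrable, and $A_C\to0$. Furthermore, $N\ge c$ for $r_1\le r\le r_C$, and
\begin{equation}
A\ge A_M(r)-o(1)\label{Alow}
\end{equation}
uniformly on the outgoing rays in $\cO$ as $t\to\infty$.
\end{lemma}

\begin{proof}
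Let $r_*<r_+$. Choose $U'<U_B$ and $V'<V_C$ so that $r>r_*$ on
$\{U'\}\times[V',V_C]$. If a point with $U>U'$ and $V\ge V'$ has $r\le r_*$, then
$r$ has decreased along its ingoing ray, and so $r_{,U}<0$. For $V\le V'$ we have
$r_{,U}<0$ when $U$ is near $U_B$. Hence $A>0$ for $r\le r_*$ at late times, and
the radius $r_A(t)$ of the first zero of $A$ on the outgoing ray tends to $r_+$.
Up to this zero $m$ increases, and its value there is $M+o(1)$. This proves
Eq.~(\ref{Alow}) for $r\le r_A$, and also $M\ge m_0>0$ by Eq.~(\ref{m0}). The
upper bound on $M$ follows from $r_+>\Lambda^{-1/2}$.

On the CEH, Eq.~(\ref{eL}) reads $\dot b=-(P+2b)b/(2r)-Z^2/r$, and
$\dot W=-2aWZ/r$. Using $2ab|Z|\le Z^2/2+2a^2b^2$, we find for $y=b/(1+W_C)$
\[
\dot y+\frac{Z_C^2}{2r_C(1+W_C)}\le Cb(1+y).
\]
Since $b$ is integrable, $y$ is bounded and $Z_C^2/(1+W_C)$ is integrable. Then
$\dot y\le Cb$ and $0\le y\le b$, which together imply $y\to0$.

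For $r\ge r_1$ put $x(r)=\int_r^{r_C}X^2dr/r$ and $E_1=x(r_1)$. Then $N=e^{-x}$,
and $|\phi-\phi_C|\le C\sqrt x$ by the Schwarz inequality. Here
$P\le-c-W/r^2$, so $rAN$ decreases from a value in $(0,r_1e^{-E_1}]$ to
$-2r_Cb$. Therefore
\begin{equation}
|AN|+\int_{r_1}^{r_C}NW\,dr\le C(b+e^{-E_1}),\label{NW}
\end{equation}
and Eq.~(\ref{eZ}) gives $|Z|\le|Z_C|+C(b+e^{-E_1})(1+\sqrt{E_1})$.

We integrate Eq.~(\ref{energy}) from $r_1$ to $r_C$. There is no boundary term at
the CEH, because it is an integral curve of $L$. The boundary term at $r_1$ is
$-ANX^2/(2r)\le0$. With $aX\le X^2/4+a^2$ we obtain, for $E_1\ge1$,
\[
\dot E_1\le-c\int_{r_1}^{r_C}N(1+W)\frac{X^2}{r}dr
+C|Z_C|\sqrt{E_1}+C(b+e^{-E_1})E_1 .
\]
The integral is at least
$\int_0^1e^{-x}(1+W_Ce^{-C\sqrt x})dx\ge c(1+W_C)$. Half of this term absorbs
$CE_1e^{-E_1}$ once $E_1$ exceeds a fixed constant. Using the other half in
Young's inequality, we have in that range
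\[
\dot E_1\le C\Big(b+\frac{Z_C^2}{1+W_C}\Big)E_1 .
\]
Thus $E_1$ is bounded, and so $N\ge c$ and $W\ge cW_C$ for $r\ge r_1$.
Equation~(\ref{NW}) now gives $W_C\le C+Cy(1+W_C)$. Since $y\to0$, $W_C$ is
bounded. It follows that $b\to0$ and that $Z_C^2$ is integrable. Finally, for
$r\ge r_A$ we have $A\ge-Cb$ and $A_M=o(1)$, which completes Eq.~(\ref{Alow}).
\end{proof}

\subsection{Energy inequality}

Let $\rho\in(r_-,r_1)$. On the part $\rho\le r\le r_1$ of an outgoing ray we have
$A\ge c$ by Eq.~(\ref{Alow}), and $\int AX^2dr\le2M+o(1)$ by Eq.~(\ref{rad}).
With Lemma~\ref{ceh}, this gives on the whole part $\rho\le r\le r_C$
\begin{equation}
\int X^2dr\le C,\qquad c\le N\le1,\qquad cW_C\le W\le CW_C,\label{outer}
\end{equation}
with constants depending on $\rho$.

It follows that $r\le r_-$ on the BEH. Otherwise, since $r(U_B,0)<r_1$, some
ingoing ray would meet the BEH at a radius in $(r_-,r_1)$. Along this ray
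$Lr=-AN/2\le-c$ would hold for all large $t$, which is absurd.

The timelike curve $\Gamma=\{r=\rho\}$ therefore tends to $(U_B,V_C)$. Inside
$\Gamma$ we switch to the ingoing coordinates, labeling each ingoing ray by the
value of $t$ at which it crosses $\Gamma$. This defines the slices $\Sigma_t$,
on which $r_B(t)\le r\le r_C(t)$. The function $N$ is continuous across $\Gamma$,
because $r_{,U}dU+r_{,V}dV=0$ along it. On the ingoing segment $0\le A\le1$.
On the BEH the mass is bounded and $\dot r_B\ge0$. Hence Eq.~(\ref{eL}) and
Lemma~\ref{ceh} show that the non-negative functions
\begin{equation}
f=Z_C^2+Z_B^2/N_B,\qquad j=\dot r_B+\dot r_C
\end{equation}
are integrable in $t$. We introduce the energies
\begin{equation}
E_+=\int_\rho^{r_C}e^{\mu r}\frac{X^2}{r}dr,\qquad
E_-=\int_{r_B}^{\rho}\frac{X^2}{r}dr,\qquad E=E_-+KE_+ .
\end{equation}
We also fix $\rho_*$ with $r_-<\rho_*<(3M/\Lambda)^{1/3}$. Then $A_M'>0$ on
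$(0,\rho_*]$, and $\Lambda\rho_*^2<1$.

\begin{lemma}\label{main}
There are constants $\rho\in(r_-,\rho_*]$, $\mu>0$, and $K\ge1$ such that
\begin{equation}
\dot E\le-c\min(E,1)+C(W_C^2+f).\label{key}
\end{equation}
\end{lemma}

\begin{proof}
We first treat the outgoing segment, for an arbitrary fixed $\rho$. Multiply
Eq.~(\ref{energy}) by $e^{\mu r}$, integrate, and drop the non-positive boundary
term at $\rho$ and the non-positive term containing $WX^2$. This gives
\[
\dot E_+\le-\int e^{\mu r}\frac{NX^2}{2r}
\Big(\mu A+\frac{\Lambda r^2-1}{r}\Big)dr
+C\int e^{\mu r}|X|(W_C+|Z|)\,dr .
\]
We have $A\ge c$ for $r\le r_1$, and $A\ge-o(1)$ and $\Lambda r^2-1\ge c$ for
$r\ge r_1$. For each large $\mu$, the first term is therefore at most $-cE_+$ at
late times, with $c$ independent of $\mu$. By Eq.~(\ref{eZ}),
$|Z|\le|Z_C|+CW_C+C\int_r^{r_C}|X|dr$, with $C$ independent of $\mu$. Young's
inequality for the convolution kernel $e^{-\mu(s-r)/2}$ gives
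\[
\iint_{r<s}e^{\mu r}|X(r)||X(s)|\,dr\,ds\le\frac2\mu\int e^{\mu r}X^2dr .
\]
We fix $\mu$ so large that this term is absorbed, and conclude that
\begin{equation}
\dot E_+\le-cE_++C(W_C^2+Z_C^2).\label{Eplus}
\end{equation}

On the ingoing segment no bound on $E_-$ or $W$ is known yet. Below, $c_*$ and
$C_*$ denote constants that are independent of $\rho\in(r_-,\rho_*]$. Put
$x(r)=\int_r^\rho X^2dr/r$ and $h=1-e^{-E_-}$. Then $N=N_\Gamma e^{-x}$ with
$c\le N_\Gamma\le1$. Using $x$ as the variable of integration, we have
\begin{equation}
\int e^{-x/2}\frac{X^2}{r}dr\le2h,\qquad
\int e^{-x/4}|X|\,dr\le C_*\sqrt h .\label{weights}
\end{equation}
The decay of $N$ outweighs any growth of $W$, because
$|\phi-\phi_\Gamma|\le C\sqrt x$ implies
\begin{equation}
W\le CW_Ce^{x/4}.\label{Wx}
\end{equation}
Integrating Eq.~(\ref{energy}) with $\epsilon=-1$ and using
$1-\Lambda r^2\ge1-\Lambda\rho_*^2$, we obtain
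\[
\dot E_-\le-c_*N_\Gamma h+CW_C\sqrt h+2\int\frac{|XZ|}{r^2}dr .
\]

We estimate $Z$ by integrating Eq.~(\ref{eZ}) outward from the BEH. Let $\eta$ be
the maximum of $Ae^{-x}$ on the segment. For $s\le r$ we have $x(s)\ge x(r)$ and
$A\le1$, so that
\[
(Ae^{-x})(s)\le\sqrt\eta\,e^{-x(r)/4}e^{-x(s)/4}.
\]
Also $|Z_B|\le\sqrt{N_Bf}\le e^{-x(r)/4}\sqrt f$. Equations (\ref{weights}) and
(\ref{Wx}) then give
\[
|Z|\le e^{-x/4}\big(\sqrt f+CW_C+C_*N_\Gamma\sqrt{\eta h}\big),
\]
and hence
\begin{equation}
\dot E_-\le-(c_*-C_*\sqrt\eta)N_\Gamma h+C(W_C+\sqrt f)\sqrt h .\label{Em0}
\end{equation}

It remains to bound $\eta$. From $(rAN)'\ge-NW/r^2$ and Eq.~(\ref{Wx}) we get
$\eta\le C_*A_\Gamma+CW_C$. By Eq.~(\ref{rad}),
$m_\Gamma\ge m_C-C(E_++W_C)$, and $m_C\to M$ by Lemma~\ref{ceh}. Therefore
\[
\eta\le C_*A_M(\rho)+o(1)+C(E_++W_C).
\]
Since $A_M(r_-)=0$, we can fix $\rho$ so close to $r_-$ that
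$C_*\sqrt\eta\le c_*/2+C(E_++W_C)$ at late times. As $h\le1$, Eq.~(\ref{Em0})
becomes
\[
\dot E_-\le-ch+C(E_++W_C^2+f).
\]
We add $K$ times Eq.~(\ref{Eplus}) with $K$ large and use
$h\ge\frac12\min(E_-,1)$.
\end{proof}

\subsection{Runaway of the dilaton field}

The quantity $\epsilon rZ-ANrX/2$ in Eq.~(\ref{flux}) equals
$-Nr^2\nabla^\mu r\nabla_\mu\phi$, so it is continuous across $\Gamma$.
Integration over $\Sigma_t$ gives
\begin{equation}
\dot I+r_B^2\dot\phi_B+r_C^2\dot\phi_C=a\int_{r_B}^{r_C}\frac{NW}{r^2}dr,
\qquad I=\int_{r_B}^{r_C}\epsilon rX\,dr .
\end{equation}
For a static solution the left side would vanish, which is the obstruction found
in Ref.~\cite{PTW}. We define a mean value of the dilaton by
$\Phi=(r_B^2\phi_B+r_C^2\phi_C+I)/(r_B^2+r_C^2)$. Then
$|\phi-\Phi|\le C\sqrt E$ on $\Sigma_t$. Differentiation of the weights produces
the terms $2r_B\dot r_B(\phi_B-\Phi)$ and $2r_C\dot r_C(\phi_C-\Phi)$, so that
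\begin{equation}
(r_B^2+r_C^2)\dot\Phi=a\int_{r_B}^{r_C}\frac{NW}{r^2}dr+O(j\sqrt E).\label{Phi}
\end{equation}
Since $Z_C$ is square integrable, we also have
\begin{equation}
|\phi_C(t)-\phi_C(s)|\le C\sqrt{|t-s|}.\label{slow}
\end{equation}

\begin{lemma}\label{conv}
As $t\to\infty$, we have $E\to0$, $W_C\to0$, and $r_B\to r_-$.
\end{lemma}

\begin{proof}
Equation~(\ref{key}) gives $E\le Ct$, and then Eq.~(\ref{slow}) gives
$|\Phi|\le C\sqrt t$. By Eqs.~(\ref{outer}) and (\ref{Phi}),
\begin{equation}
\dot\Phi\ge cW_C-Cj\sqrt E .\label{mono}
\end{equation}
Hence $\int_T^tW_C\,ds\le C\sqrt t$. As $W_C$ is bounded, Eq.~(\ref{key}) yields
$\int_T^t\min(E,1)\,ds\le C\sqrt t$. There is thus a sequence $t_n\to\infty$
along which $E+W_C\to0$.

Consider the maximal interval starting at $t_n$ on which $E<1$. On it,
Eq.~(\ref{mono}) gives $\phi_C(t)\ge\phi_C(t_n)-C$, with $C$ independent of $n$.
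Consequently
\[
W_C(t)\le CW_C(t_n),\qquad
E(t)\le E(t_n)+CW_C(t_n)^2+C\int_{t_n}^\infty f\,ds .
\]
For large $n$ the last bound is below $1/2$, so the interval is infinite. Letting
$n\to\infty$ we get $E\to0$ and $W_C\to0$. By Eq.~(\ref{rad}), $m\to M$
uniformly on $\Sigma_t$. Then $A_B\ge0$ and $r_B\le r_-$ force $r_B\to r_-$.
\end{proof}

In particular $N\to1$, $W\to0$, and $k-A_M'\to0$ uniformly on $\Sigma_t$.
An affine parameter $s$ on the CEH satisfies $\dot s=2Nr_{,V}$, and
$L\ln r_{,V}=-Nk/2\to\kappa_+$ by Eq.~(\ref{er}). On the BEH,
$\dot s=2N|r_{,U}|$ and $L\ln|r_{,U}|=Nk/2\to\kappa_-$. Both horizons are
therefore complete. With Lemma~\ref{hor}, this proves part (i).

\subsection{Decay rates}

We use the mass to remove $f$ from Eq.~(\ref{key}). Define
\[
\tilde m=m_C-m_B-\frac{W_C}{2}\Big(\frac1{r_B}-\frac1{r_C}\Big)
=\int_{r_B}^{r_C}\Big(\frac{AX^2}{2}+\frac{W-W_C}{2r^2}\Big)dr .
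\]
Since $|W-W_C|\le CW_C\sqrt E$ and $-o(1)\le A\le1$,
\[
-o(1)E-CW_C\sqrt E\le\tilde m\le CE+CW_C\sqrt E .
\]
By Eq.~(\ref{eL}),
\[
\dot{\tilde m}=-f+\frac{W_C-W_B}{2r_B^2}\dot r_B
+\frac{aW_CZ_C}{r_C}\Big(\frac1{r_B}-\frac1{r_C}\Big)
\le-\frac f2+CW_C^2+CW_C\sqrt E .
\]
For a large constant $K'$, the function $H=E+K'\tilde m$ therefore satisfies
\begin{equation}
\tfrac12E-CW_C^2\le H\le C(E+W_C^2),\qquad
\dot H\le-cE-f+CW_C^2 .\label{H}
\end{equation}
In particular $\dot H\le-cH+CW_C^2$. By Eq.~(\ref{slow}),
$W_C(s)\le W_C(t)e^{C\sqrt{|t-s|}}$, so $W_C$ varies more slowly than any
exponential. Gronwall's inequality gives $H\le CW_C^2$, and Eq.~(\ref{H}) then
gives
\begin{equation}
E(t)+\int_t^{t+1}f\,ds\le CW_C(t)^2 .\label{EW}
\end{equation}
On each horizon $|A|=-\epsilon A$, and Eq.~(\ref{eL}) implies
$d|A|/dt\ge c|A|-Cf$. Since $A$ is bounded,
\begin{equation}
|A_B|+|A_C|+j\le C\int_t^\infty e^{-c(s-t)}f\,ds\le CW_C^2 .\label{AW}
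\end{equation}

We insert Eqs.~(\ref{EW}) and (\ref{AW}) into Eq.~(\ref{Phi}). On $\Sigma_t$ we
have $N=1+O(W_C^2)$ and $W=Q^2e^{-2a\Phi}[1+O(W_C)]$, and so
\begin{equation}
\frac{d}{dt}\frac{e^{2a\Phi}}{Q^2}
=\frac{2a^2}{r_B^2+r_C^2}\Big(\frac1{r_B}-\frac1{r_C}\Big)+O(W_C).\label{ode}
\end{equation}
The right side tends to $1/\tau$, so $tW_C\to\tau$. Then $j=O(t^{-2})$, and $r_B$
and $r_C$ are within $O(1/t)$ of their limits. A second integration of
Eq.~(\ref{ode}) gives $e^{2a\Phi}/Q^2=t/\tau+O(\ln t)$, which is
Eq.~(\ref{res2}). The estimates of $N$ and $m$ in Eq.~(\ref{res1}) follow from
Eqs.~(\ref{rad}), (\ref{EW}), and (\ref{AW}).

Next we bound $X$ and $Z$ pointwise. Integration of Eq.~(\ref{eZ}) from each
horizon gives $|Z|\le\sqrt f+C/t$. An integral curve of $L$, followed to the past
as far as $\Sigma_T$, stays on its own side of $\Gamma$. The coefficient
$\epsilon Nk/2$ in Eq.~(\ref{eX}) is at most $-c$, except in
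$\rho\le r\le r_1$. There it is bounded, and the curve spends a bounded time in
that range because $Lr\le-c$. Hence, by Eq.~(\ref{EW}),
\[
|X|\le Ce^{-ct}+C\int_T^te^{-c(t-s)}(\sqrt f+s^{-1})\,ds\le C/t .
\]
On $\Gamma$, the value of $|Z|$ on one side equals that of $AN|X|/2$ on the
other. Integration of Eq.~(\ref{eZ}) from $\Gamma$ now gives $|Z|\le C/t$. This
completes part (ii).

Finally, put $J_B=\int_t^\infty\dot\phi_B^2ds$ and
$J_C=\int_t^\infty\dot\phi_C^2ds$. By Eq.~(\ref{eL}),
\begin{equation}
M-m_B=r_-^2J_B+O(t^{-2}),\qquad m_C-M=r_+^2J_C+O(t^{-2}).\label{mJ}
\end{equation}
Since $\tilde m=O(t^{-2})$, the sum of these relations and Eq.~(\ref{res2}) give
\begin{equation}
r_-^2J_B+r_+^2J_C=\frac{r_-^2+r_+^2}{4a^2t}+O\Big(\frac{\ln t}{t^2}\Big).
\label{sum}
\end{equation}
On either horizon, Eq.~(\ref{res2}) and an integration by parts give
$\int_t^\infty\dot\phi\,ds/s=1/(2at)+O(t^{-2}\ln t)$. By the Schwarz inequality,
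each of $J_B$ and $J_C$ is at least $1/(4a^2t)-O(t^{-2}\ln t)$. These lower
bounds exhaust Eq.~(\ref{sum}), so both quantities equal
$1/(4a^2t)+O(t^{-2}\ln t)$. On the horizons $2m=r-\Lambda r^3/3+O(t^{-2})$ by
Eq.~(\ref{AW}). Thus Eq.~(\ref{mJ}) gives Eq.~(\ref{res3}), and part (iii) is
proved.

\section{Asymptotic structure beyond the CEH}

It remains to prove part (iv). By $(*)$, the outgoing coordinates cover
$\cD\cap\{V\ge V_C\}$. We claim that, for suitable $K_1$, $T_1$, and $V_1>V_C$,
\begin{equation}
|X|<\frac{K_1}{t\sqrt r}\qquad\mbox{on }
\cD\cap\{t\ge T_1,\ V_C\le V\le V_1\}.\label{boot}
\end{equation}

We need an elementary property of $Y(r)=-A_M(r)/\sqrt r$. The function
$Y/r^{3/2}=\Lambda/3-r^{-2}+2Mr^{-3}$ increases for $r>3M$, and $r_+>3M$. For
$r\ge r_+$ this gives
\begin{equation}
\int_{r_+}^rY(s)\frac{ds}{s}\le\frac23Y\le\frac49rY' .\label{Y}
\end{equation}
Moreover, $Y'\ge c\sqrt r$ for all $r\ge r_C(t)$ when $t$ is large.

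We choose $K_1$ large and then $T_1\ge K_1^2$ large. By Eq.~(\ref{res1}), we can
take $V_1$ so close to $V_C$ that Eq.~(\ref{boot}) holds at $t=T_1$. Suppose that
it fails at some point. In the compact past of that point, take a point with the
least $t$ at which equality holds. The non-strict bound is valid on its outgoing
segment back to the CEH. Integrating Eq.~(\ref{rad}) along this segment, we find
\begin{equation}
N=1+O(1/t),\quad W=O(1/t),\quad A=A_M+O(r^2/t),\quad k=A_M'+O(r/t),\label{far}
\end{equation}
with constants independent of $K_1$. Equations (\ref{eZ}) and (\ref{Y}) then give
\[
\frac{|Z|}{r}\le\frac Ct+\frac{K_1}{2t}\Big[\frac49Y'+O(\sqrt r/t)\Big].
\]
At the point of equality, Eq.~(\ref{eX}) and $Lr=-AN/2$ now yield
\[
L\Big(|X|-\frac{K_1}{t\sqrt r}\Big)
\le\frac Ct-\frac{K_1}{2t}\Big[\frac59Y'-O(\sqrt r/t)\Big]<0 .
\]
This contradicts the choice of the point. Hence Eqs.~(\ref{boot}) and (\ref{far})
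hold throughout the region.

By Lemma~\ref{hor}, the ingoing ray $V=V_1$ enters $\cF$. There $Lr\ge cr^2$ by
Eq.~(\ref{far}), so the ray leaves $\cD$ at a finite time $T_2$. Every outgoing
ray with $t>T_2$ must then leave $\cD$ at some $V\le V_1$, and $r\to\infty$ along
it by $(**)$ with $V'=V_C$. Its affine parameter $\int N\,dr$ is unbounded.

By Eqs.~(\ref{rad}) and (\ref{boot}), $N$ and $\phi$ converge as $r\to\infty$,
uniformly in $t$, and $m=O(r^2)$. Thus $A/r^2=-\Lambda/3+O(1/r)$. With $z=1/r$,
the metric
\[
r^{-2}ds^2=-\frac{A}{r^2}N^2dt^2+2N\,dt\,dz+d\sigma^2
\]
extends continuously and non-degenerately to $z=0$, and this boundary is
spacelike.

The null vectors $\sqrt{|A|}\,\partial_r$ and $2L/(N\sqrt{|A|})$ are the sum and
the difference of the unit normal and the unit radial tangent of a surface of
constant $r$. Since $X=O(r^{-1/2})$ and $Z=O(r^{3/2})$, the derivatives of $\phi$
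along them are $O(r^{-1/2})$. The Einstein equations then give
$R_{\mu\nu}-\Lambda g_{\mu\nu}=O(1/r)$ in this frame. In spherical symmetry the
Riemann tensor is determined by the Ricci tensor and by the sectional curvature
$(1-A)/r^2=\Lambda/3+2m/r^3$ of the planes tangent to the spheres. It therefore
differs from the de Sitter one by $O(1/r)$. This completes the proof of
Theorem~\ref{thm}.\hfill$\Box$

\section{Concluding remarks}

We have shown that collapse in the EMD system, from any data obeying (A1)--(A3),
leads to an SdS black hole and a de Sitter-like infinity. No singularity appears
in the outer region or on its boundary. This is compatible with the absence of
static charged solutions, because the limit is reached only at $\phi=\infty$.

Let us compare this with Ref.~\cite{MTN2}. It is assumed there that the surface
gravities tend to positive constants and that the outgoing expansion on the CEH
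is bounded away from zero. Our solutions have both properties: with respect to
the generator $N^{-1}L$, the surface gravities are $|k|/2\to\kappa_\pm$ and the
expansion is $2/r_C$. They nevertheless violate the conclusion of Theorem~1 of
that paper. They also violate its Lemma~1, which states that $\phi$ is bounded on
the horizons, and this is where the argument fails. The proof of that lemma
integrates the Raychaudhuri equation along an outgoing ray from $\cN$ to the CEH,
but it omits the initial value of the expansion. With the affine parameter
normalized at the CEH, this value is $2/(rN)$ at $V=0$, and it is unbounded.
Indeed, $r_{,V}(U_B,0)>0$ by Eqs.~(\ref{ray}) and (\ref{res3}), so
$\int N\,dt=\int\Omega^2dU/(2r_{,V})$ converges along $\cN$. The earlier argument
of Ref.~\cite{MTN1} assumes a power law for the approach of $r$ to its limit in
the affine parameter $s$ of the horizon. The actual approach is as $1/\ln s$,
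with $\phi\simeq(2a)^{-1}\ln\ln s$.

The slow decay is caused by the charge. For $Q=0$ the estimates leading to
Eq.~(\ref{H}) hold with $W=0$, and they give exponential decay of $E$ for the
same class of large data.

Several questions are left open. We have constructed $\scri$ only near the CEH
and only with a continuous conformal metric, and we have not studied the interior
of the black hole. Assumption (A1) keeps the solution away from the extremal
limit, which can be reached by collapse of an uncharged scalar
field~\cite{Tapia}; we do not know what happens without it. The massive dilaton,
also discussed in Ref.~\cite{MTN2}, is not covered, since the source in
Eq.~(\ref{flux}) then has no definite sign. Finally, it would be interesting to
know whether the same runaway occurs for rotating black holes.

\end{document}
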